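\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\Sec}{\mathrm{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\step}[1]{\medbreak\noindent\textbf{#1}}

\title[The Stokes resolvent estimate in planar Lipschitz domains]
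{An elementary proof of the Stokes resolvent estimate\\ in planar Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gabel and Tolksdorf established the $\LL^p$-resolvent estimate for the Stokes
system with no-slip boundary conditions in a bounded planar Lipschitz domain for
$|1/p-1/2|<1/4+\eps$. We give a short proof that needs neither layer potentials
nor any estimate on the pressure. Two choices of test functions show that the
resolvent estimate holds for every exponent for which the Helmholtz projection is
bounded. The known bound for this projection is reproved in an appendix, with an
explicit $\eps$ that depends only on the Lipschitz constant.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Let $\Omega\subset\IR^2$ be a bounded Lipschitz domain and let
$\theta\in(0,\pi/2)$. This note is concerned with $\LL^p$-bounds for the system
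\begin{equation}\label{Eq: Stokes}
\left\{\begin{aligned}
 \lambda u-\Delta u+\nabla\phi&=f&&\text{in }\Omega,\\
 \divergence(u)&=0&&\text{in }\Omega,\\
 u&=0&&\text{on }\partial\Omega
\end{aligned}\right.
\end{equation}
that are uniform in
$\lambda\in\Sec_\theta\coloneqq\{z\in\IC\setminus\{0\}:|\arg(z)|<\pi-\theta\}$.
We describe the Lipschitz character of $\Omega$ by the Lipschitz constant $M>0$
and the size $r_0>0$ of the boundary charts, see~\eqref{Eq: Chart}.

Write $\LL^p_\sigma(\Omega)$ for the $\LL^p$-closure of the space
$\CC^\infty_{c,\sigma}(\Omega)$ of smooth, compactly supported, divergence-free
fields. The \emph{Helmholtz projection} $\IP$ is the orthogonal projection of
$\LL^2(\Omega;\IC^2)$ onto $\LL^2_\sigma(\Omega)$. After the work of Fabes,
Mendez, and M.~Mitrea~\cite{FMM} in higher dimensions, D.~Mitrea~\cite{Mitrea}
showed that $\IP$ is bounded in the $\LL^p$-norm if
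\begin{equation}\label{Eq: Range}
 \Big|\frac1p-\frac12\Big|<\frac14+\eps
\end{equation}
for some $\eps=\eps(\Omega)>0$. She conjectured that the Stokes semigroup is
analytic for the same exponents. The three-dimensional version of this question
is due to Taylor~\cite{Taylor} and was answered by Shen~\cite{Shen2012}. The
planar conjecture was proved by Gabel and Tolksdorf~\cite[Thm.~1.1]{GT}. Our aim
is a short proof of their theorem, in the following form.

\begin{theorem}\label{Thm: Resolvent}
Let $\Omega\subset\IR^2$ be a bounded Lipschitz domain, let
$\theta\in(0,\pi/2)$, and put
\[
 q_M\coloneqq3+\frac{\pi}{2\arctan M}>4,\qquad
 \eps\coloneqq\frac14-\frac1{q_M}>0.
\]
If $p$ satisfies~\eqref{Eq: Range}, $\lambda\in\Sec_\theta$, and
$f\in\LL^2(\Omega;\IC^2)\cap\LL^p(\Omega;\IC^2)$, then the weak solution
$u\in\WW^{1,2}_0(\Omega;\IC^2)$ of~\eqref{Eq: Stokes} lies in
$\LL^p_\sigma(\Omega)$ and
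\begin{equation}\label{Eq: Resolvent}
 (1+|\lambda|)\|u\|_{\LL^p(\Omega)}\le C\|f\|_{\LL^p(\Omega)},
\end{equation}
with $C=C(\theta,p,M,r_0,\diam(\Omega))$.
\end{theorem}

Compared with the statement in~\cite{GT}, the number $\eps$ is explicit and
independent of $\theta$, and $f$ need not be solenoidal. We do not address the
further results of~\cite{GT}, such as maximal regularity.

We know of two earlier proofs. The one in~\cite{GT} follows~\cite{Shen2012} and
solves the $\LL^2$-Dirichlet problem for~\eqref{Eq: Stokes} uniformly in
$\lambda$. This requires expansions of Hankel functions, singular integrals on
Lipschitz curves, Rellich estimates, and Fredholm theory. The second proof starts
from the resolvent estimate in $\LL^\infty_\sigma(\Omega)$ of Geng and
Shen~\cite{GS}, which builds on the method of Abe, Giga, and Hieber~\cite{AGH}.
It uses gradient estimates beyond $\LL^2$, boundary regularity for the stationary
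Stokes system, and a study of the Neumann problem solved by the pressure. An
interpolation theorem for solenoidal spaces~\cite[App.~A]{Shen2026} then gives
$p>2$, and the boundedness of $\IP$ gives $p<2$. For solenoidal $f$, that route
reaches all $p\in[2,\infty]$, which ours does not.

We obtain Theorem~\ref{Thm: Resolvent} from a direct implication.

\begin{theorem}\label{Thm: Transfer}
Let $\Omega$ and $\theta$ be as above and let $2<q<\infty$. Assume that
\begin{equation}\label{Eq: Helmholtz}
 \|\IP g\|_{\LL^q(\Omega)}\le K\|g\|_{\LL^q(\Omega)},
 \qquad g\in\LL^q(\Omega;\IC^2).
\end{equation}
Let $p=q$ or $p=q/(q-1)$. Then~\eqref{Eq: Resolvent} holds for all
$\lambda\in\Sec_\theta$ and $f\in\LL^2(\Omega;\IC^2)\cap\LL^p(\Omega;\IC^2)$,
with $C=C(\theta,q,K,M,r_0,\diam(\Omega))$.
\end{theorem}

The converse is a result of Shen~\cite[App.~B]{Shen2026}. An implication of this
kind was proved for uniform $\CC^3$-domains by Geissert, Heck, Hieber, and
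Sawada~\cite{GHHS}, and McIntosh and Monniaux~\cite{MM} have a related result for
Hodge boundary conditions on Lipschitz domains. We are not aware of an earlier
one for the no-slip condition on Lipschitz domains.

Assumption~\eqref{Eq: Helmholtz} concerns only the Laplacian and is provided
by~\cite{Mitrea}. To keep track of the constants, and to make the whole argument
independent of layer potentials, we prove the following version in
Appendix~\ref{Sec: Appendix}.

\begin{proposition}\label{Prop: Helmholtz}
If $2<q<q_M$, then~\eqref{Eq: Helmholtz} holds with
$K=K(q,M,r_0,\diam(\Omega))$.
\end{proposition}

In contrast to both earlier proofs, we treat $p<2$ first. A duality argument
bounds $u$ in terms of $f$ and of the values of $u$ and $\nabla u$ in a boundary
layer of width $\delta=|\lambda|^{-1/2}$ (Lemma~\ref{Lem: Reduction}). An energy
estimate on boundary balls of radius $N\delta$ bounds $\LL^2$-averages by
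$\LL^p$-averages, uniformly in $N$ (Lemma~\ref{Lem: Caccioppoli}). The layer
fills only a fraction of order $1/N$ of such a ball. Since $p<2$, H\"older's
inequality turns this into the small factor $N^{1/2-1/p}$, and the contribution
of the layer can be absorbed.

The individual devices are known. Cutting off a stream function to reduce an
estimate to a boundary layer is the idea behind Kato's criterion for the inviscid
limit~\cite{Kato}. Testing with the curl of a localized potential is a familiar
way to remove the pressure from Caccioppoli's inequality, see, e.g.,
Jin~\cite{Jin}; for such inequalities for the resolvent problem,
see~\cite{TolksdorfNonlocal} and the references there. Absorption at the scale
$N|\lambda|^{-1/2}$ also occurs in the Masuda--Stewart method used
in~\cite{AGH,GS}.

\section{Two estimates for weak solutions}

\subsection{Notation and standard facts}

The meaning of $M$ and $r_0$ is the following. For every $x_0\in\partial\Omega$
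there are Cartesian coordinates with origin $x_0$ and an $M$-Lipschitz function
$\eta\colon\IR\to\IR$ with $\eta(0)=0$ such that
\begin{equation}\label{Eq: Chart}
 \Omega\cap Q=\{x\in Q:x_2>\eta(x_1)\},\qquad
 Q\coloneqq\{|x_1|<r_0,\ |x_2|<(1+M)r_0\}.
\end{equation}
In particular, $\Omega\cap Q$ does not meet the cone $\{x_2<-M|x_1|\}$. Let
\[
 d(x)\coloneqq\dist(x,\IR^2\setminus\Omega),\qquad
 \Omega_t\coloneqq\{x\in\Omega:d(x)<t\}.
\]
If $r\le r_0/2$ and $x\in\Omega\cap B(x_0,r)$, then the boundary points nearest
to $x$ lie in $Q$. Therefore
\begin{equation}\label{Eq: Layer}
 0<x_2-\eta(x_1)\le(1+M)d(x),\qquad\text{and so}\qquad
 |\Omega_t\cap B(x_0,r)|\le2(1+M)tr.
\end{equation}

Let $V\coloneqq\{v\in\WW^{1,2}_0(\Omega;\IC^2):\divergence(v)=0\}$. The force $f$
and all elements of $V$ and $\LL^2_\sigma(\Omega)$ are extended by zero to
$\IR^2$. We use two textbook properties of Lipschitz domains. First, a function
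in $\WW^{1,2}(\IR^2)$ that vanishes a.e.\ outside $\Omega$ belongs to
$\WW^{1,2}_0(\Omega)$. Second, $\CC^\infty_{c,\sigma}(\Omega)$ is dense in $V$,
see~\cite[Lem.~II.2.2.3]{Sohr}. By Sobolev's embedding,
$V\subset\LL^p_\sigma(\Omega)$ for all $1<p<\infty$.

Every $v\in\LL^2_\sigma(\Omega)$ is divergence-free in all of $\IR^2$. Hence it
has a \emph{stream function} $\psi\in\WW^{1,2}_{\mathrm{loc}}(\IR^2)$, unique up
to an additive constant, with
$v=\nabla^\perp\psi\coloneqq(-\partial_2\psi,\partial_1\psi)$. As
$Q\setminus\overline\Omega$ is connected,
\begin{equation}\label{Eq: Constant}
 \psi\text{ is a.e.\ constant on }B(x_0,r_0)\setminus\Omega
 \text{ for each }x_0\in\partial\Omega.
\end{equation}
This does not require $\Omega$ to be simply connected.

For $f\in\LL^2(\Omega;\IC^2)$, the weak solution of~\eqref{Eq: Stokes} is the
unique $u\in V$ with
\begin{equation}\label{Eq: Weak}
 \fa(u,v)\coloneqq\int_\Omega(\lambda u\cdot v+\nabla u\cdot\nabla v)\dd x
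 =\int_\Omega f\cdot v\dd x,\qquad v\in V.
\end{equation}
Dot products involve no complex conjugation, so $\fa$ is bilinear and symmetric.
Coercivity comes from the inequality
\begin{equation}\label{Eq: Sector}
 |\lambda s+t|\ge\sin(\theta/2)\,(|\lambda|s+t),\qquad s,t\ge0.
\end{equation}
We abbreviate
\[
 \delta\coloneqq|\lambda|^{-1/2},\qquad E(v)\coloneqq|v|+\delta|\nabla v|,
\]
so that $|\fa(u,v)|\le\delta^{-2}\int_\Omega E(u)E(v)\dd x$.

Finally, the resolvent $R\coloneqq(\lambda-\Delta)^{-1}$ of the Laplacian on the
whole plane satisfies
\begin{equation}\label{Eq: Plane}
 \|E(Rg)\|_{\LL^q(\IR^2)}\le C(\theta)\,\delta^2\|g\|_{\LL^q(\IR^2)},
 \qquad1<q<\infty.
\end{equation}
Indeed, $R=\int\e^{-\lambda z}\e^{z\Delta}\dd z$, where the integral is taken
along the ray $\arg(z)=-\frac12\arg(\lambda)$. On this ray
$|\e^{-\lambda z}|\le\e^{-\sin(\theta/2)|\lambda||z|}$, and the Gaussian kernel
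of $\e^{z\Delta}$ and its gradient have $\LL^1$-norms at most $C(\theta)$ and
$C(\theta)|z|^{-1/2}$, respectively.

For the rest of this section, $1<p<2$, $q=p/(p-1)$, and $u$
solves~\eqref{Eq: Weak}. Constants $C$ depend only on $\theta$, $p$, and $M$.

\subsection{Reduction to the boundary layer}

The first test function is a whole-plane solution, corrected near
$\partial\Omega$.

\begin{lemma}\label{Lem: Reduction}
If~\eqref{Eq: Helmholtz} holds and $\delta\le r_0/2$, then
\[
 \|u\|_{\LL^p(\Omega)}\le
 CK\big(\delta^2\|f\|_{\LL^p(\Omega)}+\|E(u)\|_{\LL^p(\Omega_\delta)}\big).
\]
\end{lemma}

\begin{proof}
Let $\|g\|_{\LL^q(\Omega)}\le1$, and put $v\coloneqq\IP g$ and $w\coloneqq Rv$.
Then $\|v\|_{\LL^q(\IR^2)}\le K$ and $\|E(w)\|_{\LL^q(\IR^2)}\le CK\delta^2$. Let
$\psi\in\WW^{1,q}(\IR^2)$ be the compactly supported stream function of $v$. It
is continuous because $q>2$, and $w=\nabla^\perp R\psi$.

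We first find a stream function of $w$ that is small in the layer. For
$x\in\Omega_\delta$, property~\eqref{Eq: Constant} shows that $\psi$ takes a
single value $c(x)$ on the nonempty set $B(x,\delta)\cap\partial\Omega$. The
function $c$ is locally constant on $\Omega_\delta$, and Morrey's inequality
gives
\[
 |\psi(x)-c(x)|^q\le C\delta^{q-2}\int_{B(x,\delta)}|v|^q\dd y.
\]
Integrating in $x$, we get $\|\psi-c\|_{\LL^q(\Omega_\delta)}\le CK\delta$.
By~\eqref{Eq: Plane}, the same bound holds for
$\lambda R\psi-\psi=\divergence(R\nabla\psi)$. Thus
$\Phi\coloneqq R\psi-c/\lambda$ satisfies
\[
 \nabla^\perp\Phi=w\quad\text{in }\Omega_\delta,\qquad
 \|\Phi\|_{\LL^q(\Omega_\delta)}\le CK\delta^3.
\]

Mollifying the indicator function of $\{d<\delta/2\}$, we obtain a smooth $\chi$
with $\chi=1$ on $\{d\le\delta/4\}$, $\chi=0$ on $\{d\ge3\delta/4\}$, and
$|\nabla^j\chi|\le C\delta^{-j}$ for $j=0,1,2$. Define
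$z\coloneqq\nabla^\perp(\chi\Phi)$ in $\Omega_\delta$ and $z\coloneqq0$ in
$\Omega\setminus\Omega_\delta$. Since $E(z)\le C(E(w)+\delta^{-1}|\Phi|)$ in
$\Omega_\delta$, we have
\[
 \|E(z)\|_{\LL^q(\Omega)}\le CK\delta^2.
\]
On $\Omega$, the field $w-z$ is divergence-free and vanishes in
$\Omega_{\delta/4}$, so it belongs to $V$. Using successively that
$\overline u\in\LL^2_\sigma(\Omega)$, that $(\lambda-\Delta)w=v$,
and~\eqref{Eq: Weak}, we find
\[
 \int_\Omega u\cdot g\dd x=\int_\Omega u\cdot v\dd x=\fa(u,w)
 =\int_\Omega f\cdot(w-z)\dd x+\fa(u,z).
\]
By H\"older's inequality, the last two terms are bounded in modulus by
$CK\delta^2\|f\|_{\LL^p(\Omega)}$ and $CK\|E(u)\|_{\LL^p(\Omega_\delta)}$,
respectively. Now take the supremum over $g$.
\end{proof}

\subsection{A Caccioppoli inequality without pressure}

The second test function comes from localizing the stream function of $u$. It is
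essential that the constant below does not depend on $r/\delta$.

\begin{lemma}\label{Lem: Caccioppoli}
If $x_0\in\partial\Omega$ and $\delta\le r\le r_0/2$, then
\[
 \|E(u)\|_{\LL^2(B(x_0,r))}\le Cr^{1-\frac2p}
 \big(\|u\|_{\LL^p(B(x_0,2r))}+\delta r\|f\|_{\LL^p(B(x_0,2r))}\big).
\]
\end{lemma}

\begin{proof}
Passing to $u(x_0+r\,\cdot)$, $r^2f(x_0+r\,\cdot)$, and $r^2\lambda$, we may
assume that $x_0=0$, $r=1$, and $\delta\le1$. In this proof, $\|\cdot\|_s$ is the
$\LL^s$-norm on $B\coloneqq B(0,2)$. By~\eqref{Eq: Constant}, $u$ has a stream
function $\psi\in\WW^{2,2}(B)$ that vanishes on $B\setminus\Omega$. This set
contains a sector whose opening depends only on $M$, so the Sobolev--Poincar\'e
inequality yields
\begin{equation}\label{Eq: Poincare}
 \|\psi\|_2\le C\|\nabla\psi\|_p=C\|u\|_p.
\end{equation}
Fix $\zeta\in\CC_c^\infty(B)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,1)$, and
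set
\[
 X\coloneqq\|\zeta^2E(u)\|_2,\qquad Y\coloneqq\|\psi\|_2+\delta\|\zeta u\|_2.
\]

The field $v\coloneqq\nabla^\perp(\zeta^4\overline\psi)$ lies in
$\WW^{1,2}(\IR^2;\IC^2)$, is divergence-free, and vanishes a.e.\ outside
$\Omega$. Hence $v\in V$. By the product rule,
\[
 |v-\zeta^4\overline u|+\delta|\nabla v-\zeta^4\nabla\overline u|
 \le C\zeta^2\big(|\psi|+\delta\zeta|u|\big).
\]
In particular, Sobolev's inequality gives
$\delta\|v\|_q\le C\delta\|\nabla v\|_2\le C(X+Y)$. It follows
from~\eqref{Eq: Sector} and~\eqref{Eq: Weak} that
\begin{align*}
 X^2&\le C\delta^2\Big|\int_B\zeta^4\big(\lambda|u|^2+|\nabla u|^2\big)\dd x\Big|\\
 &\le C\delta^2|\fa(u,v)|+CXY\le C\delta\|f\|_p(X+Y)+CXY.
\end{align*}
By Young's inequality,
\begin{equation}\label{Eq: XY}
 X+Y\le C\big(Y+\delta\|f\|_p\big).
\end{equation}
To estimate $Y$, integrate by parts:
\[
 \delta^2\|\zeta u\|_2^2
 =-\delta^2\int_B\overline\psi\,
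 \big(\zeta^2\Delta\psi+2\zeta\nabla\zeta\cdot\nabla\psi\big)\dd x
 \le C\|\psi\|_2(X+Y).
\]
Thus $Y\le C\|\psi\|_2^{1/2}(X+Y)^{1/2}$. Inserting this into~\eqref{Eq: XY} and
using Young's inequality once more, we obtain
$X+Y\le C(\|\psi\|_2+\delta\|f\|_p)$. Together with~\eqref{Eq: Poincare}, this
proves the lemma.
\end{proof}

\section{Resolvent estimates for the Stokes operator}

\begin{proof}[Proof of Theorem~\ref{Thm: Transfer}]
We begin with the exponent below $2$.

\step{Step 1: the case $p<2$ and $|\lambda|$ large.}
Let $N\ge2$, to be fixed shortly, and suppose that
$r\coloneqq N\delta\le r_0/2$. Choose a maximal $r/2$-separated set
$\{x_j\}\subset\partial\Omega$. The balls $B_j\coloneqq B(x_j,r)$ cover
$\Omega_\delta$, and the overlap of the doubled balls $2B_j$ is bounded by an
absolute constant. H\"older's inequality, \eqref{Eq: Layer}, and
Lemma~\ref{Lem: Caccioppoli} give
\begin{align*}
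 \|E(u)\|_{\LL^p(\Omega_\delta\cap B_j)}
 &\le C(\delta r)^{\frac1p-\frac12}\|E(u)\|_{\LL^2(B_j)}\\
 &\le CN^{\frac12-\frac1p}
 \big(\|u\|_{\LL^p(2B_j)}+N\delta^2\|f\|_{\LL^p(2B_j)}\big).
\end{align*}
Sum the $p$th powers over $j$ and insert the result into
Lemma~\ref{Lem: Reduction}. This yields
\[
 \|u\|_{\LL^p(\Omega)}\le C_0KN^{\frac12-\frac1p}\|u\|_{\LL^p(\Omega)}
 +C_0KN\delta^2\|f\|_{\LL^p(\Omega)}
\]
with $C_0=C_0(\theta,p,M)$. Since $p<2$, we can fix $N=N(\theta,p,M,K)$ such that
$C_0KN^{1/2-1/p}\le1/2$. As $\|u\|_{\LL^p(\Omega)}$ is finite, we conclude that
\begin{equation}\label{Eq: Large}
 |\lambda|\,\|u\|_{\LL^p(\Omega)}\le2C_0KN\|f\|_{\LL^p(\Omega)}
 \qquad\text{if }|\lambda|\ge(2N/r_0)^2.
\end{equation}

\step{Step 2: the case $p<2$ and arbitrary $\lambda$.}
From now on, $C$ may depend on all the quantities listed in the theorem. Take
$v=\overline u$ in~\eqref{Eq: Weak}. By~\eqref{Eq: Sector} and Sobolev's
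inequality,
\[
 \|\nabla u\|_{\LL^2(\Omega)}^2\le C\|f\|_{\LL^p(\Omega)}\|u\|_{\LL^q(\Omega)}
 \le C\|f\|_{\LL^p(\Omega)}\|\nabla u\|_{\LL^2(\Omega)}.
\]
Hence
$\|u\|_{\LL^p(\Omega)}\le C\|\nabla u\|_{\LL^2(\Omega)}\le C\|f\|_{\LL^p(\Omega)}$
for every $\lambda\in\Sec_\theta$. Combined with~\eqref{Eq: Large}, this
gives~\eqref{Eq: Resolvent}.

\step{Step 3: the case $p=q$.}
For $g\in\LL^2(\Omega;\IC^2)$, let $u_g\in V$ be the solution with force $g$ and
the same $\lambda$. The symmetry of $\fa$ and Step~2 imply
\[
 \Big|\int_\Omega u\cdot g\dd x\Big|=|\fa(u,u_g)|
 =\Big|\int_\Omega f\cdot u_g\dd x\Big|
 \le\frac{C}{1+|\lambda|}\|f\|_{\LL^q(\Omega)}\|g\|_{\LL^{q/(q-1)}(\Omega)},
\]
and~\eqref{Eq: Resolvent} follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Resolvent}]
We have already noted that $u\in V\subset\LL^p_\sigma(\Omega)$. For $p=2$, take
$v=\overline u$ in~\eqref{Eq: Weak} and use~\eqref{Eq: Sector} and Poincar\'e's
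inequality. For $p\ne2$, condition~\eqref{Eq: Range} says precisely that
$q\coloneqq\max\{p,p/(p-1)\}$ lies in $(2,q_M)$. So
Proposition~\ref{Prop: Helmholtz} and Theorem~\ref{Thm: Transfer} apply.
\end{proof}

\appendix
\section{The proof of Proposition~\ref{Prop: Helmholtz}}\label{Sec: Appendix}

\noindent We follow the scheme that Shen~\cite{Shen2005} used for the Dirichlet
problem, and we rely on his real-variable theorem~\cite[Thm.~3.3]{Shen2005}. Here
is the special case that we need. For vector-valued functions and the dependence
of the constant, see~\cite[Thm.~4.1]{TolksdorfSystems}.

\begin{theorem}[Shen]\label{Thm: Extrapolation}
Let $T$ be a linear operator on $\LL^2(\Omega;\IC^2)$ of norm at most $1$, and
let $s>2$ and $A,r_1>0$. Assume that
\begin{equation}\label{Eq: Reverse}
 \|Tg\|_{\LL^s(\Omega\cap B(x_0,r))}
 \le Ar^{\frac2s-1}\|Tg\|_{\LL^2(\Omega\cap B(x_0,4r))}
\end{equation}
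whenever $0<r<r_1$, either $x_0\in\partial\Omega$ or $B(x_0,5r)\subset\Omega$,
and $g\in\LL^\infty(\Omega;\IC^2)$ vanishes in $\Omega\cap B(x_0,5r)$. Then $T$
is bounded on $\LL^q(\Omega;\IC^2)$ for $2<q<s$, with a bound that depends only
on $q$, $s$, $A$, $r_1$, and $\diam(\Omega)$.
\end{theorem}

It suffices to verify~\eqref{Eq: Reverse} for $T=\IP$, $r_1=r_0/4$, and any
$s\in(2,q_M)$, with $A=A(s,M)$.

\step{Step 1: reduction to harmonic functions.}
Let $x_0$, $r$, and $g$ be as in the theorem, and let $h$ be a stream function of
$\IP g$. For $\varphi\in\CC_c^\infty(\Omega\cap B(x_0,5r))$ we have
\[
 \int_\Omega\nabla h\cdot\nabla\varphi\dd x
 =\int_\Omega\IP g\cdot\nabla^\perp\varphi\dd x
 =\int_\Omega g\cdot\nabla^\perp\varphi\dd x=0.
\]
So $h$ is harmonic in $\Omega\cap B(x_0,5r)$, and for interior balls the mean
value property gives~\eqref{Eq: Reverse}.

If $x_0\in\partial\Omega$, use the coordinates of~\eqref{Eq: Chart}, rescale to
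$r=1$, and write $B_\rho\coloneqq B(0,\rho)$. By~\eqref{Eq: Constant} we may
assume that $h=0$ on $B_4\setminus\Omega$. Treating real and imaginary parts
separately, we may also assume that $h$ is real and
$\|\nabla h\|_{\LL^2(B_4)}=1$. We have to bound
$\|\nabla h\|_{\LL^s(\Omega\cap B_1)}$. Note that
\begin{equation}\label{Eq: Harmonic}
 \int_{B_4}\nabla h\cdot\nabla\varphi\dd x=0
\end{equation}
for every $\varphi\in\WW^{1,2}(\IR^2)$ that has compact support in $B_4$ and
vanishes a.e.\ outside $\Omega$, because such a $\varphi$ lies in
$\WW^{1,2}_0(\Omega\cap B_4)$.

\step{Step 2: a pointwise bound.}
This is Morrey's planar argument~\cite{Morrey}. Put
$\alpha\coloneqq\pi/(\pi+2\arctan M)\in(1/2,1)$. For
$y\in\partial\Omega\cap B_2$ and $0<\rho\le2$, let
$D(\rho)\coloneqq\int_{B(y,\rho)}|\nabla h|^2\dd x$. Because of the exterior cone
at $y$, for a.e.\ $\rho$ the restriction of $h$ to the circle
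$\Gamma\coloneqq\partial B(y,\rho)$ vanishes outside an arc of length
$\pi\rho/\alpha$. Test~\eqref{Eq: Harmonic} with radial cut-offs of $h$ and apply
Wirtinger's inequality on this arc. With $\partial_\nu$ and $\partial_\tau$
denoting the normal and tangential derivatives, we get for a.e.\ $\rho$
\[
 D(\rho)=\int_\Gamma h\,\partial_\nu h\dd\sigma
 \le\frac\rho\alpha\|\partial_\tau h\|_{\LL^2(\Gamma)}
 \|\partial_\nu h\|_{\LL^2(\Gamma)}
 \le\frac{\rho}{2\alpha}D'(\rho).
\]
Thus $\rho^{-2\alpha}D(\rho)$ is nondecreasing, and
$D(\rho)\le(\rho/2)^{2\alpha}$. Given $x\in\Omega\cap B_1$, let $y$ be a nearest
boundary point. The mean value property on $B(x,d(x))\subset B(y,2d(x))$ yields
\begin{equation}\label{Eq: Pointwise}
 |\nabla h(x)|\le d(x)^{\alpha-1}.
\end{equation}

\step{Step 3: the energy in a boundary layer.}
We claim that
\begin{equation}\label{Eq: Energy layer}
 \int_{\Omega_t\cap B_1}|\nabla h|^2\dd x\le C(M)\,t,\qquad t>0.
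\end{equation}
Only small $t$ need to be considered. We use a local translation, in the spirit
of Savar\'e~\cite{Savare}. Take $\zeta\in\CC_c^\infty(B_2)$ with $0\le\zeta\le1$
and $\zeta=1$ on $B_1$, and let
\[
 F(x)\coloneqq\big(x_1,\;x_2-(1+M)t\zeta(x)\big),\qquad h_t\coloneqq h\circ F.
\]
For $t\le t_0(M)$ we have $|\nabla F-\mathrm{Id}|\le C(M)t\le1/2$. Then $F$ is a
diffeomorphism of $B_4$ that equals the identity outside $B_2$, and a change of
variables gives $\int_{B_4}|\nabla h_t|^2\dd x\le1+C(M)t$. Since $F$ moves points
downward, $h_t$ vanishes on $B_4\setminus\Omega$. By~\eqref{Eq: Layer}, it also
vanishes on $\Omega_t\cap B_1$. Using~\eqref{Eq: Harmonic} with $\varphi=h_t-h$,
we obtain
\[
 \int_{\Omega_t\cap B_1}|\nabla h|^2\dd x
 \le\int_{B_4}|\nabla(h_t-h)|^2\dd x
 =\int_{B_4}|\nabla h_t|^2\dd x-1\le C(M)\,t.
\]

\step{Step 4: conclusion.}
Split $\Omega\cap B_1$ into the sets on which $2^{-j-1}\le d<2^{-j}$, $j\ge0$.
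By~\eqref{Eq: Pointwise} and~\eqref{Eq: Energy layer},
\[
 \int_{\Omega\cap B_1}|\nabla h|^s\dd x
 \le C(s,M)\sum_{j=0}^\infty2^{j(1-\alpha)(s-2)}\,2^{-j}.
\]
The series converges because $s<q_M=2+1/(1-\alpha)$. This
proves~\eqref{Eq: Reverse} and hence Proposition~\ref{Prop: Helmholtz}.\qed

\end{document}
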